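\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{{\operatorname{pr}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}

\title{Reflections of Koszul Cohomology and Syzygies of Points on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We place the Koszul cohomology of a curve in a two-parameter family of equivariant cohomology groups, on which Green's duality is one of two reflections. As an application, we compute every $K_{p,q}(B,L)$ for an arbitrary smooth curve, an arbitrary $L$ of degree at least $2g$, and a general $B$. This determines the syzygies added by general points on a curve of large degree, where the Minimal Resolution Conjecture is known to fail.
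\end{abstract}

\section{Introduction}
The groups $K_{p,q}(B,L)$ of Green \cite{Green} record the syzygies of a line bundle $B$ under the embedding defined by $L$. Much is known about when they vanish, and far less about their dimensions. Yang \cite{Yang} proved that for fixed $p$, $q$ and $B$ the dimension is eventually polynomial as $L$ grows along an ample ray. His argument does not identify the polynomial, and it does not let $p$ or $B$ grow with $L$.

On a curve, letting $p$ and $B$ grow is exactly what is needed to resolve the ideal of a large set of general points. The Minimal Resolution Conjecture of Musta\c{t}\u{a} \cite{Mustata} predicts that such points have as few syzygies as their Hilbert function allows. It holds for canonical curves by Farkas, Musta\c{t}\u{a} and Popa \cite{FMP}, and for general curves of degree $d\geq 2r$ in $\PP^r$ by Farkas and Larson \cite{FL}. For linearly normal curves, Clifford's theorem shows that the remaining range is $d\geq 2g+1$. Here the conjecture is false once $d\geq 2g+2$ and $g\geq 2$; see \cite{Popa}, \cite{FMP}, \cite{Schneider} and the discussion in \cite{AFO}. As far as we know, the actual Betti numbers have not been determined.

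We determine them, with no generality assumption on the curve or on its embedding. Write $x_+=\max(x,0)$, and for $d\geq 2g$ put
$$\kappa^+_p(h)=\sum_{i=0}^g\binom{g}{i}\binom{d-2g}{p-i}(h-p-i)_+,\qquad
\kappa^-_p(h)=\sum_{i=0}^g\binom{g}{i}\binom{d-2g}{p-i}(p+i-h)_+.$$

\begin{theorem}
\label{main}
Let $C$ be any smooth complex projective curve of genus $g\geq 1$, and let $L$ be any line bundle on $C$ of degree $d\geq 2g$. Let $B$ be a general line bundle with $\chi(B)=h$, where $1\leq h\leq d$. Then $K_{p,q}(B,L)=0$ for $q\neq 0,1$, and for all $p\geq 0$ we have
$$\dim K_{p,0}(B,L)=\kappa^+_p(h),\qquad \dim K_{p,1}(B,L)=\kappa^-_{p+1}(h).$$
\end{theorem}

The restriction on $h$ is only a normalization, since twisting $B$ by $L$ shifts $q$. Theorem \ref{precise} below makes the generality of $B$ explicit, and describes both groups by sections of line bundles on fibers of difference maps.

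For a subscheme $X\subset\PP^r$, let $\beta_{p,q}(X)$ be the number of minimal $p$th syzygies of degree $p+q$ of its homogeneous coordinate ring.

\begin{theorem}
\label{points}
Let $C\subset\PP^r$ be any smooth linearly normal curve of genus $g\geq 1$ and degree $d\geq 2g+1$. Let $\Gamma\subset C$ consist of $\gamma\geq 2d-g+1$ general points, and write $\gamma=ud-g+1-h$ with $1\leq h\leq d$. Then
$$\beta_{p+1,u-1}(\Gamma)=\beta_{p+1,u-1}(C)+\kappa^+_p(h),\qquad \beta_{p,u}(\Gamma)=\kappa^-_p(h)$$
for all $p\geq 0$, and the other Betti numbers of $\Gamma$ equal those of $C$.
\end{theorem}

So the failure of the conjecture depends only on $g$ and $d$. It is the same for a hyperelliptic curve as for a general one. Together with \cite{FL}, Theorem \ref{points} gives the syzygies added by a large general set of points on every linearly normal general Brill--Noether curve. We do not treat projected curves with $d<2r$.

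The starting point is Yang's description of Koszul cohomology by an $S_n$-equivariant sheaf on $C\times C^n$, itself modeled on Voisin's use of Hilbert schemes \cite{Voisin}. We replace the first factor by $C^m$. The two factors then play the same role, and Serre duality on each of them gives a reflection of the resulting groups, up to an error term supported on a fiber of a difference map. One reflection contains Green's duality. The other leaves the world of Koszul cohomology, and after one more step it reaches a negative number of points. Hence only the two error terms survive.

In degree $2g-2$ the reflections return to Koszul cohomology, but for a different embedding. This gives a second application.

\begin{theorem}
\label{paracanonical}
Let $C$ have genus $g=2k\geq 6$ and no pencil of degree $k$. Let $\eta\in\operatorname{Pic}^0(C)$ not be a difference of two effective divisors of degree $k-1$. Then
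$$\dim K_{k-3,2}(\OO_C,K_C+\eta)=\dim K_{k-3,2}(\OO_C,K_C-\eta).$$
\end{theorem}

This is the group whose generic vanishing is the subject of the Prym--Green conjecture in even genus \cite{CEFS}. We prove the symmetry, but not the vanishing.

The closest earlier result to Theorem \ref{main} is due to Beauville \cite{Beauville}. He treated general $L$ of degree $2g$ and found theta divisors made of two difference varieties, which correspond to our two error terms. The study of Koszul cohomology through evaluation maps on symmetric products is due to Ein and Lazarsfeld \cite{gonality}. Products of symmetric products and Buchsbaum--Rim complexes have been used in this setting by Rathmann \cite{Rathmann} and Agostini \cite{Agostini}. The Betti numbers of a general curve of large degree itself, which appear as a summand in Theorem \ref{points}, are the subject of \cite{LLP}.

Section 2 recalls what we need about Koszul cohomology. Section 3 defines the larger family of groups, constructs the reflections, and computes Euler characteristics. Section 4 proves Theorems \ref{main} and \ref{points}, and Section 5 proves Theorem \ref{paracanonical}.

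\section{Koszul Cohomology}
Throughout, $C$ is a smooth complex projective curve of genus $g\geq 1$ with canonical bundle $K$. We write line bundles on $C$ additively.

Let $L$ be a base-point-free line bundle of degree $d>0$. Put $V=H^0(L)$, $r=\dim V-1$ and $S=\operatorname{Sym}^{\bullet}V$. For a line bundle $B$, we define $K_{p,q}(B,L)$ as the degree $p+q$ part of
$$\operatorname{Tor}^S_p\Big(\bigoplus_{j\in\mathbb{Z}}H^0(B+jL),\,\mathbb{C}\Big).$$
Since the sum runs over all integers, $K_{p,q}(B+L,L)=K_{p,q+1}(B,L)$.

Let $M_L$ be the kernel of the evaluation map $V\otimes\OO_C\rightarrow L$. It has rank $r$ and determinant $-L$. The following lemma is standard.

\begin{lemma}
\label{kernel}
If $H^1(B)=0$, then $K_{p,1}(B,L)\cong H^1(\wedge^{p+1}M_L\otimes B)$ and $K_{p,q}(B,L)=0$ for $q\geq 2$. If $H^0(B-L)=0$, then $K_{p,0}(B,L)\cong H^0(\wedge^pM_L\otimes B)$ and $K_{p,q}(B,L)=0$ for $q<0$.
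\end{lemma}
\begin{proof}
The Koszul complex is assembled from the exact sequences
$$0\rightarrow\wedge^{p+1}M_L\rightarrow\wedge^{p+1}V\otimes\OO_C\rightarrow\wedge^pM_L\otimes L\rightarrow 0.$$
Thus $K_{p,q}(B,L)$ is the cokernel of
$$\wedge^{p+1}V\otimes H^0(B+(q-1)L)\rightarrow H^0(\wedge^pM_L\otimes(B+qL)).$$
This gives the second assertion. If $H^1(B)=0$, then $H^1(B+jL)=0$ for all $j\geq 0$, so for $q\geq 1$ the cokernel is $H^1(\wedge^{p+1}M_L\otimes(B+(q-1)L))$. For $q\geq 2$ this is a quotient of $\wedge^{p+2}V\otimes H^1(B+(q-2)L)=0$.
\end{proof}

By Riemann--Roch,
\begin{equation}
\label{RR}
\chi(\wedge^pM_L\otimes B)=\binom{r}{p}\chi(B)-\binom{r-1}{p-1}d.
\end{equation}
The Minimal Resolution Conjecture for $(C,L)$ is equivalent to the statement that, for all $p$ and for general $B$ of each degree, either $H^0$ or $H^1$ of $\wedge^pM_L\otimes B$ vanishes \cite[Corollary 1.8]{FMP}. When that holds, (\ref{RR}) gives all the dimensions. Our task is to separate $h^0$ from $h^1$ when it does not.

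\section{$S_m\times S_n$-Equivariant Sheaves on $C^m\times C^n$}
Let $C_n$ be the $n$th symmetric product of $C$, with $C_0$ a point. For a line bundle $A$ on $C$, let $N_A$ be the line bundle on $C_n$ obtained as the $S_n$-invariant pushforward of $A\boxtimes\cdots\boxtimes A$ with the alternating action. Let $\DD\subset C_m\times C_n$ be the reduced divisor of pairs with a common point. For $m=1$ this is the universal divisor, and $E_A=\pr_{2*}(\pr_1^*A|_{\DD})$ is the tautological bundle of rank $n$. We will use the standard identities
$$\det E_A=N_A,\qquad \Omega^1_{C_n}=E_K,\qquad N_A\otimes N_{A'}\otimes N_{A''}^{-1}=N_{A+A'-A''}.$$
In particular, the canonical bundle of $C_n$ is $N_K$.

For line bundles $A,B$ on $C$ and integers $m,n\geq 0$, define
$$\HH^i(A,m;B,n)=H^i\big(C_m\times C_n,\,(N_A\boxtimes N_B)(-\DD)\big).$$
We set this group to zero if $m$ or $n$ is negative. Equivalently, it is the $S_m\times S_n$-invariant cohomology of $(A^{\boxtimes m}\boxtimes B^{\boxtimes n})(-\sum\Delta_{ij})$ with the alternating actions, where $\Delta_{ij}\subset C^m\times C^n$ is the locus $x_i=y_j$. The case $m=1$ is the sheaf of \cite{Yang}.

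For a complex of vector bundles $\RR=[F\rightarrow G]$ in degrees $0$ and $1$, write
$$\wedge^m\RR=[\wedge^mF\rightarrow\wedge^{m-1}F\otimes G\rightarrow\cdots\rightarrow\operatorname{Sym}^mG]$$
for the alternating part of $\RR^{\otimes m}$. It lies in degrees $0,\ldots,m$, and we set it to zero for $m<0$. The rank of $\RR$ is $\operatorname{rk}F-\operatorname{rk}G$, and $\det\RR=\det F\otimes(\det G)^{-1}$.

On $C_n$ we have the complex $\RR_A=R\pr_{2*}(\pr_1^*A(-\DD))$. Twisting by an effective divisor of large degree on $C$ represents it as $[F\rightarrow G]$ with $G\neq 0$, in such a way that the kernel and cokernel at $D\in C_n$ are $H^0(A-D)$ and $H^1(A-D)$. The exact triangle $\RR_A\rightarrow R\Gamma(A)\otimes\OO\rightarrow E_A$ shows that $\RR_A$ has rank $\chi(A)-n$ and determinant $N_A^{-1}$.

\begin{lemma}
\label{reciprocity}
We have
$$H^i(C_n,\wedge^m\RR_A\otimes N_B)\cong\HH^i(A,m;B,n)\cong H^i(C_m,\wedge^n\RR_B\otimes N_A).$$
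In particular, if $L$ is nonspecial and base-point-free, then $\HH^i(B,1;L,p)\cong H^i(C,\wedge^pM_L\otimes B)$.
\end{lemma}
\begin{proof}
The variety $C^m\times C_n$ is the $m$-fold fiber product of $C\times C_n$ over $C_n$, and $\DD$ pulls back to the sum of the $m$ universal divisors. By the K\"unneth formula, the derived pushforward to $C_n$ of $A^{\boxtimes m}$, twisted down by this sum, is $\RR_A^{\otimes m}$. Taking alternating parts and tensoring with $N_B$ gives the first isomorphism. The second follows by symmetry. For the last statement, note that $\RR_L=M_L$ on $C_1=C$.
\end{proof}

If $\RR$ is a vector bundle of rank $\rho$, then $\wedge^m\RR\cong(\wedge^{\rho-m}\RR)^{\vee}\otimes\det\RR$. The next lemma measures the failure of this for a complex. It is the usual geometric construction of the Eagon--Northcott and Buchsbaum--Rim complexes (see \cite{Weyman}). We give the proof because we need it for all values of $m$ and $\rho$.

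\begin{lemma}
\label{EN}
Let $\RR=[F\rightarrow G]$ be a complex of rank $\rho$ on a smooth variety $X$, with $G\neq 0$. Let $\pi\colon\PP(G)\rightarrow X$ be the bundle of rank one quotients, and let $Z\subset\PP(G)$ be the zero scheme of $\pi^*F\rightarrow\OO(1)$. Assume that $Z$ is empty or has dimension $\dim X-\rho-1$. Then for each $m\geq 0$ there is an exact triangle
$$(\wedge^{\rho-m}\RR)^{\vee}\otimes\det\RR\rightarrow\wedge^m\RR\rightarrow R\pi_*\OO_Z(m)[-m].$$
\end{lemma}
\begin{proof}
Let $f$ and $t$ be the ranks of $F$ and $G$, and put $m'=\rho-m=f-t-m$. By assumption $Z$ is empty or of codimension $f$. So $\OO_Z(m)$ is resolved by the Koszul complex $\KK$, which has $\pi^*\wedge^iF\otimes\OO(m-i)$ in degree $-i$. Let $\KK'\subset\KK$ be the subcomplex of terms with $i\leq m$, and let $\KK''$ be the quotient. The terms of $\KK'$ have no higher direct images, so $R\pi_*\KK'=\wedge^m\RR[m]$.

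To compute $R\pi_*\KK''$ we use relative duality, with $\omega_\pi=\pi^*\det G\otimes\OO(-t)$. Since the Koszul complex is self-dual, $\KK''^{\vee}\otimes\omega_\pi$ is again a piece of a Koszul complex. It has the term
$$\pi^*\big(\wedge^jF\otimes(\det\RR)^{-1}\big)\otimes\OO(m'-j)$$
in degree $f-j$, for $0\leq j<m'+t$. The terms with $j>m'$ have no direct images at all. Hence
$$R\pi_*(\KK''^{\vee}\otimes\omega_\pi)=\wedge^{m'}\RR\otimes(\det\RR)^{-1}[-m-t].$$
As $\pi$ has relative dimension $t-1$, duality gives $R\pi_*\KK''=(\wedge^{m'}\RR)^{\vee}\otimes\det\RR\,[m+1]$. Now push forward the triangle $\KK'\rightarrow\KK\rightarrow\KK''$, shift by $-m$, and rotate.
\end{proof}

Let $Z(A,n)$ be the scheme $Z$ attached to the complex $\RR_A$ on $C_n$. Its fiber over $D$ is the space of rank one quotients of $H^1(A-D)$, that is, the linear system $|K-A+D|$. So $Z(A,n)$ has the same points, and the same dimension, as
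$$\{(D,E)\in C_n\times C_{n'} : E-D\sim K-A\},\qquad n'=n+2g-2-\deg A.$$
This is a fiber of the difference map $C_n\times C_{n'}\rightarrow\operatorname{Pic}^{n'-n}(C)$, and it is empty if $n'<0$.

Call the pair $(A,n)$ \emph{good} if this fiber is empty or has dimension $n+n'-g$. Since $\RR_A$ has rank $g-1-n'$, this is exactly the hypothesis of Lemma \ref{EN}. By the theorem on the dimension of fibers, $(A,n)$ is good for general $A$ of any given degree, on any curve.

We can now state the reflection theorem.

\begin{theorem}
\label{reflection}
Let $(A,n)$ be good, let $B$ be a line bundle, and let $m\geq 0$. Put
$$m'=\chi(A)-n-m,\qquad B'=K+A-B,$$
and let $\LL$ be the line bundle $\OO(m)\otimes\pi^*N_B$ on $Z=Z(A,n)$. Then there is a long exact sequence
\begin{multline*}
\cdots\rightarrow H^{i-m-1}(Z,\LL)\rightarrow\HH^{n-i}(A,m';B',n)^*\rightarrow\HH^i(A,m;B,n)\\
\rightarrow H^{i-m}(Z,\LL)\rightarrow\HH^{n-i-1}(A,m';B',n)^*\rightarrow\cdots.
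\end{multline*}
\end{theorem}
\begin{proof}
Apply Lemma \ref{EN} to $\RR_A$, tensor with $N_B$, and take cohomology. By Serre duality on $C_n$,
$$H^i\big((\wedge^{m'}\RR_A)^{\vee}\otimes N_A^{-1}\otimes N_B\big)\cong H^{n-i}\big(\wedge^{m'}\RR_A\otimes N_{K+A-B}\big)^*.$$
Lemma \ref{reciprocity} identifies the terms.
\end{proof}

Since $\HH^i(A,m;B,n)=\HH^i(B,n;A,m)$, the theorem can be applied in either variable. For a nonspecial base-point-free $A=L$ and $n=1$, it is the duality between $\wedge^pM_L\otimes B$ and $\wedge^{r-p}M_L\otimes(K+L-B)$ that underlies Green's duality theorem.

We will also need Euler characteristics. Below, $\binom{x}{j}$ denotes the usual polynomial in $x$ for $j\geq 0$, and zero for $j<0$.

\begin{lemma}
\label{euler}
Let $m,n\geq 0$, and put $a=\chi(A)-n$ and $b=\chi(B)-m$. Then
$$\sum_j(-1)^j\dim\HH^j(A,m;B,n)=\sum_{i=0}^g(-1)^i\binom{g}{i}\binom{a-i}{m-i}\binom{b-i}{n-i}.$$
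\end{lemma}
\begin{proof}
Let $x\in H^2(C_n)$ be the class of the divisors containing a fixed point, and let $\theta$ be the pullback of the theta class. By \cite{Macdonald}, we can write $\theta=\sigma_1+\cdots+\sigma_g$, where $\sigma_i^2=0$ and
$$\int_{C_n}x^{n-|I|}\prod_{i\in I}\sigma_i=1$$
for every $I\subset\{1,\ldots,g\}$ with $|I|\leq n$. So to integrate an expression that has degree at most one in each $\sigma_i$, we replace each $\sigma_i$ by $x$ and take the coefficient of $x^n$. For a power series $\phi$, this rule replaces a factor $\phi(x+\sigma_i)=\phi(x)+\sigma_i\phi'(x)$ by $(x\phi(x))'$.

By \cite[Chapter VIII, Lemma 2.5]{ACGH}, we have $\ch E_A=\chi(A)+(n-\chi(A)+\theta)e^{-x}$. Therefore $c_1(N_B)=(\chi(B)-n)x+\theta$, and
$$\ch\RR_A=(a-g)e^{-x}+\sum_ie^{-x-\sigma_i},\qquad
\ch\Omega^1_{C_n}=g-1+(n+1)e^{-x}-\sum_ie^{-x-\sigma_i}.$$
It follows that
\begin{align*}
\sum_js^j\ch(\wedge^j\RR_A)&=(1+se^{-x})^{a-g}\prod_i(1+se^{-x-\sigma_i}),\\
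\operatorname{td}(C_n)&=\Big(\frac{x}{1-e^{-x}}\Big)^{n+1}\prod_i\frac{1-e^{-x-\sigma_i}}{x+\sigma_i}.
\end{align*}
Multiply these two expressions by $\ch N_B$. The factors involving $\sigma_i$ combine to $e^{-x}\phi(x+\sigma_i)$, where $y\phi(y)=(e^y+s)(1-e^{-y})$. Our rule replaces this by $1+se^{-2x}$. By Hirzebruch--Riemann--Roch, $\chi(\wedge^m\RR_A\otimes N_B)$ is the coefficient of $s^m$ in
$$\operatorname{Res}_{x=0}\frac{e^{(\chi(B)-n)x}(1+se^{-x})^{a-g}(1+se^{-2x})^g}{(1-e^{-x})^{n+1}}\,dx.$$
The residue of $e^{cx}(1-e^{-x})^{-n-1}dx$ is $\binom{c+n}{n}$, so this coefficient is
$$\sum_i\binom{g}{i}\binom{a-g}{m-i}\binom{b-i}{n}.$$
That is the coefficient of $s^mt^n$ in $(1+s)^{a-g}(1+t)^{b-g}(1+s+t)^g$. Writing $1+s+t=(1+s)(1+t)-st$ and expanding gives the lemma.
\end{proof}

\section{The Dimension of $K_{p,q}(B,L)$}
In this section $L$ is any line bundle of degree $d\geq 2g$. It is nonspecial and base-point-free, and $r=d-g$. Our main result is the following.

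\begin{theorem}
\label{precise}
Let $p\geq 0$ and let $B$ be a line bundle. Put $h=\chi(B)$, $c=h-p$ and $A=K+B-L$. Assume that $(B,p)$ is good and, if $c\geq 1$, that $(A,c-1)$ is good. Then
$$h^0(\wedge^pM_L\otimes B)=\kappa_p^+(h),\qquad h^1(\wedge^pM_L\otimes B)=\kappa_p^-(h).$$
Moreover, if $c\geq 1$, there are line bundles $\LL$ on $Z=Z(B,p)$ and $\LL'$ on $Z'=Z(A,c-1)$ with
$$H^0(\wedge^pM_L\otimes B)\cong H^0(Z',\LL')^*,\qquad H^1(\wedge^pM_L\otimes B)\cong H^0(Z,\LL).$$
\end{theorem}
\begin{proof}
Let $W=\wedge^pM_L\otimes B$, so that $H^i(W)=\HH^i(B,1;L,p)$ by Lemma \ref{reciprocity}. Apply Theorem \ref{reflection} to the good pair $(B,p)$ with $m=1$. The reflected number of points is $c-1$, and the reflected line bundle is $A$. Setting $T^j=\HH^j(B,c-1;A,p)$, we get exact sequences
\begin{equation}
\label{first}
H^{i-2}(Z,\LL)\rightarrow(T^{p-i})^*\rightarrow H^i(W)\rightarrow H^{i-1}(Z,\LL)\rightarrow(T^{p-i-1})^*.
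\end{equation}
Taking $i<0$ shows that $T^j=0$ for $j>p$. Taking $i=0$ shows that $H^0(W)\cong(T^p)^*$. If $c\leq 0$, then $T^p=0$, so $h^0(W)=0=\kappa_p^+(h)$.

Suppose that $c\geq 1$. We write $T^j=\HH^j(A,p;B,c-1)$ and apply Theorem \ref{reflection} again, now to the good pair $(A,c-1)$ with $m=p$. Since $\chi(A)=h+2g-2-d$, the reflected number of points is
$$\chi(A)-(c-1)-p=2g-1-d<0.$$
So the reflected groups vanish, and $T^j\cong H^{j-p}(Z',\LL')$ for all $j$. In particular $T^j=0$ for $j<p$. Together with the case $i=1$ of (\ref{first}), this proves the two isomorphisms in the statement.

We have shown that $T^j$ vanishes for all $j\neq p$. So Lemma \ref{euler} computes its dimension for $j=p$:
$$h^0(W)=(-1)^p\sum_{i=0}^g(-1)^i\binom{g}{i}\binom{p-i-1-(d-2g)}{p-i}\binom{c-i}{c-1-i}.$$
The second binomial coefficient equals $(-1)^{p-i}\binom{d-2g}{p-i}$, and the third equals $(c-i)_+$. Thus $h^0(W)=\kappa^+_p(h)$.

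Finally, for any $c$, Vandermonde's identity gives
$$\kappa_p^+(h)-\kappa_p^-(h)=\binom{r}{p}(h-p)-g\binom{r-1}{p-1}=\binom{r}{p}h-\binom{r-1}{p-1}d.$$
By (\ref{RR}) this is $\chi(W)$, so $h^1(W)=\kappa^-_p(h)$.
\end{proof}

We now deduce the first two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
For $p>r$, both $\wedge^pM_L$ and $\kappa^\pm_p(h)$ vanish. For the finitely many other $p$, the hypotheses of Theorem \ref{precise} hold for general $B$, because $K+B-L$ is then general as well. Since $\chi(B)\geq 1$ and $\chi(B-L)\leq 0$, a general $B$ also has $H^1(B)=H^0(B-L)=0$. Now apply Lemma \ref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
Let $L=\OO_C(1)$ and $B=uL-\Gamma$. Then $\chi(B)=h$, and $B$ is general because $\gamma\geq g$. The bound on $\gamma$ gives $u\geq 3$.

By Castelnuovo's theorem, a linearly normal curve of degree at least $2g+1$ is projectively normal. So we have an exact sequence of $S$-modules
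$$0\rightarrow\bigoplus_jH^0(B+(j-u)L)\rightarrow S/I_C\rightarrow S/I_\Gamma\rightarrow 0.$$
The first map induces maps $K_{p,q-u}(B,L)\rightarrow K_{p,q}(\OO_C,L)$. The source vanishes for $q<u$. The target vanishes for $q\geq 3$, by Lemma \ref{kernel} applied to $L$ in place of $B$. So all these maps are zero, and
$$\beta_{p,q}(\Gamma)=\beta_{p,q}(C)+\dim K_{p-1,q+1-u}(B,L).$$
The result now follows from Theorem \ref{main}.
\end{proof}

The formulas show exactly where the Minimal Resolution Conjecture fails. The numbers $\kappa^+_p(h)$ and $\kappa^-_p(h)$ are both positive if and only if
$$\max(0,\,p-d+2g)<h-p<\min(p,g).$$
This never happens if $g=1$ or $d\leq 2g+1$. In every other case it happens for $p=2$ and $h=3$, where the two numbers are $\binom{d-2g}{2}$ and $\binom{g}{2}$. The smallest example is a sextic of genus $2$ in $\PP^4$ with $h=3$, for which $\dim K_{p,q}(B,L)$ is
$$\begin{array}{c|cccc}
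 & p=0&p=1&p=2&p=3\\ \hline
q=0&3&6&1&0\\
q=1&0&1&6&3
\end{array}$$
Note also that, by semicontinuity, $\kappa^+_p(\chi(B))$ and $\kappa^-_p(\chi(B))$ are lower bounds for $h^0$ and $h^1$ of $\wedge^pM_L\otimes B$ for every line bundle $B$.

\section{Paracanonical Curves}
In this section we keep the hypotheses of Theorem \ref{paracanonical}, and put $L=K+\eta$ and $L'=K-\eta$. The condition on $\eta$ is unchanged by $\eta\mapsto-\eta$. It says that $Z(L,n)$ and $Z(L',n)$ are empty for $n\leq k-1$. In particular, $L$ and $L'$ are nonspecial and base-point-free, with $2k-1$ sections.

We need one reflection in $K$. The pair $(K,k)$ is not good, but there is a substitute for Theorem \ref{reflection}. Since $C$ has no pencil of degree $k$, the complex $\RR_K$ on $C_k$ has locally free cohomology sheaves. They are a bundle $M$ of rank $k$ and determinant $N_K^{-1}$ in degree $0$, and $\OO$ in degree $1$. So $\wedge^m\RR_K$ has cohomology sheaf $\wedge^{m-i}M$ in degree $i\geq 0$. Extend the map $\RR_K\rightarrow\OO[-1]$ to $\wedge^m\RR_K$ as a derivation. On the $i$th cohomology sheaf it acts as multiplication by $\pm i$. We therefore have exact triangles
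\begin{equation}
\label{canonical}
\wedge^mM\rightarrow\wedge^m\RR_K\rightarrow\wedge^{m-1}\RR_K[-1].
\end{equation}

\begin{proof}[Proof of Theorem \ref{paracanonical}]
Let $a(L)=\dim K_{k-3,2}(\OO_C,L)$. By Lemma \ref{kernel} and Serre duality on $C$,
$$a(L)=h^1(\wedge^{k-2}M_L\otimes L)=h^0(\wedge^kM_L\otimes K).$$
By symmetry, it is enough to show that $a(L')\leq a(L)$.

Theorem \ref{reflection}, applied to $(L',k-1)$ and to $(L',k-2)$, gives
\begin{align*}
\HH^j(K,k-1;L',k)&\cong H^{k-1-j}(C_{k-1},N_{L'})^*,\\
\HH^j(K,k-2;L',k)&\cong H^{k-2-j}(C,\wedge^{k-2}M_{L'}\otimes L')^*.
\end{align*}
The first group vanishes for $j\neq k-1$, since $L'$ is nonspecial. Also, as $2K-L'=L$, Serre duality on $C_k$ gives
$$H^j(\wedge^{k-1}M\otimes N_{L'})\cong H^{k-j}(M\otimes N_L)^*.$$
Take $m=k-1$ in (\ref{canonical}) and tensor with $N_{L'}$. We get exact sequences
\begin{multline*}
\HH^{j-1}(K,k-1;L',k)\rightarrow H^{k-j}(C,\wedge^{k-2}M_{L'}\otimes L')^*\\
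\rightarrow H^{k-j}(M\otimes N_L)^*\rightarrow\HH^j(K,k-1;L',k).
\end{multline*}
For $j=k-2$ this shows that $H^2(M\otimes N_L)=0$. For $j=k-1$ it shows that $a(L')\leq h^1(M\otimes N_L)$.

Now take $m=1$ in (\ref{canonical}) and tensor with $N_L$. Using the vanishing just proved, we get
$$0\rightarrow H^1(M\otimes N_L)\rightarrow H^1(C,\wedge^kM_L\otimes K)\rightarrow\wedge^kH^0(L)\rightarrow 0.$$
By (\ref{RR}), $\chi(\wedge^kM_L\otimes K)=-\binom{2k-1}{k}=-\dim\wedge^kH^0(L)$. Hence
$$h^1(M\otimes N_L)=h^0(\wedge^kM_L\otimes K)=a(L),$$
which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agostini} D. Agostini, \emph{The Martens--Mumford theorem and the Green--Lazarsfeld secant conjecture}, J. Algebraic Geom. 33 (2024).

\bibitem{AFO} M. Aprodu, G. Farkas and A. Ortega, \emph{Minimal resolutions, Chow forms and Ulrich bundles on K3 surfaces}, J. Reine Angew. Math. 730 (2017).

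\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem{Beauville} A. Beauville, \emph{Some stable vector bundles with reducible theta divisor}, Manuscripta Math. 110 (2003).

\bibitem{CEFS} A. Chiodo, D. Eisenbud, G. Farkas and F.-O. Schreyer, \emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\overline{\mathcal{M}}_g$}, Invent. Math. 194 (2013).

\bibitem{gonality} L. Ein and R. Lazarsfeld, \emph{The gonality conjecture on syzygies of algebraic curves of large degree}, Publ. Math. IH\'ES 122 (2015).

\bibitem{FL} G. Farkas and E. Larson, \emph{The minimal resolution property for points on general curves}, arXiv:2209.11308.

\bibitem{FMP} G. Farkas, M. Musta\c{t}\u{a} and M. Popa, \emph{Divisors on $\mathcal{M}_{g,g+1}$ and the Minimal Resolution Conjecture for points on canonical curves}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

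\bibitem{Green} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984).

\bibitem{LLP} J. Lee, L. Li and J. Park, \emph{Graded Betti numbers of general curves of large degree}, arXiv:2609.11161.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962).

\bibitem{Mustata} M. Musta\c{t}\u{a}, \emph{Graded Betti numbers of general finite subsets of points on projective varieties}, Le Matematiche 53 (1998).

\bibitem{Popa} M. Popa, \emph{On the base locus of the generalized theta divisor}, C. R. Acad. Sci. Paris 329 (1999).

\bibitem{Rathmann} J. Rathmann, \emph{An effective bound for the gonality conjecture}, arXiv:1604.06072.

\bibitem{Schneider} O. Schneider, \emph{Stabilit\'e des fibr\'es $\Lambda^pE_L$ et condition de Raynaud}, Ann. Fac. Sci. Toulouse Math. 14 (2005).

\bibitem{Voisin} C. Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}, J. Eur. Math. Soc. 4 (2002).

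\bibitem{Weyman} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge University Press, 2003.

\bibitem{Yang} D. Yang, \emph{$S_n$-equivariant sheaves and Koszul cohomology}, arXiv preprint, 2014.

\end{thebibliography}
\end{document}
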